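# Entropy Production in Open Systems: Coherence in Interacting Environments and the Depth of Intra-Environment Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entropy produced by a small open system is stored, apart from a bounded term, in quantum coherence between eigenstates of its environment. This holds in the thermodynamic limit for every translation-invariant lattice of spins or fermions with finite-range interactions, at any positive temperature and any coupling strength. No clustering or ergodicity is assumed. In contrast, identifying this contribution with the mutual information between modes fails for every interacting fermionic environment of this kind. For noninteracting fermionic baths attached to an arbitrary interacting and driven system, we determine how many modes must be accessed jointly to detect the entropy production. For smooth couplings and a steady current, blocks of $m$ modes reveal a fraction of order $mt/t_H$, where $t_H$ is the Heisenberg time.

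---

A system and its environment evolve reversibly, yet thermodynamics assigns them a growing entropy production $\sigma$. One may ask where in the microscopic state this quantity resides. If the environment starts in its Gibbs state $\rho_{\rm eq}$, uncorrelated with the system, then [1,2]

$$\sigma=I_{SE}+D(\rho_E\|\rho_{\rm eq}).\tag{1}$$

Here $I_{SE}$ is the system-environment mutual information, $\rho_E$ is the state of the environment at time $t$, and $D$ is the relative entropy (we set $k_B=\hbar=1$). Ptaszyński and Esposito [3] observed that $I_{SE}\le 2\ln d_S$ for a system of dimension $d_S$, so any unbounded growth of $\sigma$ comes from the second term. For noninteracting baths they wrote

$$D(\rho_E\|\rho_{\rm eq})=D_{\rm env}+I_{\rm env},\qquad D_{\rm env}=\sum_kD(\rho_k\|\rho_k^{\rm eq}),\qquad I_{\rm env}=\sum_kS_k-S_E,\tag{2}$$

where $k$ labels the modes. Their simulations of a resonant level showed that the correlation term $I_{\rm env}$ dominates. They left the case of interacting environments open.

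For quadratic fermionic models, perturbative arguments and simulations later indicated that these correlations are mostly quantum [4], and that $D_{\rm env}$ becomes important at long times [5]. In a separate line of work, Diósi, Feldmann and Kosloff conjectured that forgetting the location of a perturbation generates exactly the thermodynamic entropy [6]. This was proved for independent particles [7]; the convex-split lemma [9] is a related finite-size bound. Diósi proposed the extension to interacting reservoirs, with an argument that he described as heuristic [8]. Rigorous results on local quenches in interacting lattices concern the return of local observables to equilibrium, assuming decay of correlations [10].

In this Letter we answer the question left open in Ref. [3]. The mutual-information formula does not extend to interacting environments, but a formula in terms of coherence does. Its proof also establishes Diósi's identity for lattice systems at all positive temperatures. For noninteracting baths we go further, and bound everything that can be learned from blocks of modes, for any finite system and up to the Heisenberg time. Proofs are given in the Supplemental Material.

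*General considerations.* — The total Hamiltonian is $H_S(t)+H_E+V(t)$ with $H_E=\sum_\alpha H_\alpha$, where $\alpha$ labels the baths. The initial state is $\rho_S\otimes\rho_{\rm eq}$, with

$$\rho_{\rm eq}=e^{-G}/Z,\qquad G=\sum_\alpha\beta_\alpha(H_\alpha-\mu_\alpha\hat N_\alpha).$$

The entropy production is $\sigma=\Delta S_S-\sum_\alpha\beta_\alpha Q_\alpha$, where the heats satisfy $-\sum_\alpha\beta_\alpha Q_\alpha=\Delta\langle G\rangle$. For fermions, all states and Hamiltonian terms are even under parity. The system Hamiltonian $H_S(t)$ is otherwise arbitrary. The letter $C$ denotes constants independent of time and bath size.

Let $\mathcal P$ be the average over a group of unitaries that commute with $G$. Since $\mathcal P$ preserves $\langle G\rangle$, Eq. (1) becomes

$$\sigma=I_{SE}+\mathcal C_{\mathcal P}+D(\mathcal P\rho_E\|\rho_{\rm eq}),\qquad \mathcal C_{\mathcal P}=S(\mathcal P\rho_E)-S(\rho_E)\ge0.\tag{3}$$

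When $\mathcal P$ dephases in an eigenbasis, this is the known splitting into coherences and populations [4,11], and $\mathcal C_{\mathcal P}$ is the relative entropy of coherence. Our task is to bound the last term.

*Interacting environments.* — Let the baths occupy a periodic lattice of $N=L^d$ sites, each carrying finitely many spins or fermionic modes. We assume the following.

- Each $H_\alpha$ is a translation-invariant sum of bounded terms of fixed range. It commutes with $\hat N_\alpha$, a sum of identical on-site terms.
- At time $s$ the coupling obeys $\|V(s)\|\le V_0$. It acts on the system and on at most $n_0$ sites, all within distance $r_0(1+s)$ of the origin.

The contact may thus be fixed, or may move as in repeated-interaction models. Let $T_x$ be the lattice translations and $\mathcal TX=N^{-1}\sum_xT_xXT_x^\dagger$.

**Theorem 1.** *For any finite $\beta_\alpha$ and $\mu_\alpha$ there are constants $c,\gamma,C>0$ such that*

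$$D(\mathcal T\rho_E\|\rho_{\rm eq})\le CN^{-\gamma}\qquad\text{for all }t\le c\ln N.\tag{4}$$

The theorem applies to integrable and chaotic baths alike, and also at critical points and at phase coexistence. The reason is that the likelihood ratio between $\mathcal T\rho_E$ and $\rho_{\rm eq}$ is essentially a macroscopic observable. A local process cannot change the statistics of such an observable, and this forces the ratio to equal one.

Taking $\mathcal P=\mathcal T$ in Eq. (3) gives Diósi's identity, $\mathcal C_{\mathcal T}=D(\rho_E\|\rho_{\rm eq})+O(N^{-\gamma})$. There are three further consequences.

First, let $\mathcal D$ dephase in any joint eigenbasis of $H_E$, $G$ and the translations. (With degeneracies the choice of basis matters, as it does for eigenstate thermalization [13].) Since $\mathcal D=\mathcal D\mathcal T$, monotonicity of the relative entropy gives

$$\sigma=I_{SE}+\mathcal C_{\mathcal D}+O(N^{-\gamma}).\tag{5}$$

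The populations of all many-body eigenstates thus remain thermal. Whenever $\sigma$ grows without bound, $\mathcal C_{\mathcal D}/\sigma\to1$ in the usual order of limits, $N\to\infty$ and then $t\to\infty$. Equation (5) also says that the diagonal entropy [12] obeys the Clausius equality

$$\Delta S(\mathcal D\rho_E)=-\sum_\alpha\beta_\alpha Q_\alpha+O(N^{-\gamma}),$$

which the von Neumann entropy of the environment violates [3].

Second, for fermions the Fock states of the momentum modes are translation eigenstates. Hence the joint distribution of all momentum occupations stays within relative entropy $CN^{-\gamma}$ of its equilibrium form. In this operational sense the displacement of an interacting bath lies entirely in quantum correlations between its modes.

Third, suppose that the contact is placed at a uniformly random site, and that this site is counted as a system variable. Then $\sigma$ is unchanged, the environment is in the state $\mathcal T\rho_E$, and $\sigma=I_{SE}+O(N^{-\gamma})$. The identification of $\sigma$ with the system-environment mutual information, refuted in Ref. [3] for small systems, is restored for this enlarged system.

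*Relative entropy and mutual information between modes.* — One might expect Eq. (2) to survive interactions once $I_{\rm env}$ is replaced by its change $\Delta I_{\rm env}$. It does not. Define $D_{\rm env}$ and $I_{\rm env}$ using any orthonormal set of single-particle modes.

**Proposition 2.** *Let the environment be fermionic, and let $G$ contain a Hermitian Majorana monomial $\Xi$ of degree at least four, with $\Xi^2=1$ and coefficient $h\neq0$. Then there are two local processes, independent of $N$, that yield identical $I_{SE}$, $D_{\rm env}$ and $I_{\rm env}$, while their values of $D(\rho_E\|\rho_{\rm eq})$ differ by $2|h|$.*

No formula built from these three quantities can therefore give the entropy production for an interacting fermionic bath, even as $N\to\infty$.

*Example: Ising ring.* — The discrepancy can be time-extensive. Take $H_E=J\sum_x(n_x-\frac12)(n_{x+1}-\frac12)$ on a ring, with $\mu=0$ and a trivial system. During the $j$th unit of time, let $V$ cancel the terms touching sites $4j$ and $4j+1$ and flip both occupations. After $t\le N/4$ steps, $2t$ bonds are reversed, so for large $N$

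$$\sigma=[\beta J\tanh(\beta J/4)+o(1)]\,t.$$

Throughout, $S_E$ is constant and $\langle c_x^\dagger c_y\rangle=\delta_{xy}/2$ after each step. Hence $I_{SE}=D_{\rm env}=\Delta I_{\rm env}=0$.

The example also shows that the time window of Theorem 1 has the optimal order. A mixture of $N$ translates gains at most $\ln N$ in entropy, so $D(\mathcal T\rho_E\|\rho_{\rm eq})\ge\sigma-\ln N$. This diverges for $t=c'\ln N$ with $c'$ large.

*Noninteracting baths.* — Much longer times can be reached when

$$H_E=\sum_k\epsilon_kc_k^\dagger c_k,\qquad V(t)=\sum_\alpha A_\alpha^\dagger(t)\sum_{k\in\alpha}g_kc_k+{\rm h.c.}$$

Here $g_k\ge0$, and the $A_\alpha(t)$ are arbitrary odd system operators of norm at most one. The system may be interacting and driven, so the state need not be Gaussian. Let $f_k$ be the Fermi occupations and $v_k=f_k(1-f_k)$.

Choose any partition $\mathcal B$ of the modes into blocks $B$ of at most $m$ modes. Let $\mathcal P_{\mathcal B}$ remove the coherence between different values of the block parities, and set $D_{\mathcal B}=D(\mathcal P_{\mathcal B}\rho_E\|\rho_{\rm eq})$. This quantity bounds two things.

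- By subadditivity, it bounds $\sum_BD(\rho_B\|\rho_B^{\rm eq})$, which includes all correlations inside the blocks.
- It bounds the relative entropy between the outcomes of any adaptive protocol of parity-respecting measurements on the blocks. Indeed, the effects of such a protocol commute with every block parity.

For $m=1$ one has $D_{\mathcal B}=D_{\rm env}+I_{\rm cl}$, where $I_{\rm cl}$ is the total correlation of the occupation numbers. The remainder $I_{\rm env}-I_{\rm cl}$ is the multipartite discord of the bath modes, in the sense of Ref. [4].

For $k\in\alpha$ define

$$\kappa_k=\min_u\Big\{2\|u\|+\int_0^t\Big|\sum_{l\in\alpha}(\delta_{lk}-u_l)\,g_l\,e^{-i\epsilon_ls}\Big|\,ds\Big\},\tag{6}$$

where $u$ ranges over single-particle vectors of bath $\alpha$. This number depends on the bath alone.

**Theorem 3.** *For every system, partition and time,*

$$D_{\mathcal B}\le2\sum_B\Big(\sum_{k\in B}\frac{\kappa_k^2}{\sqrt{v_k}}\Big)^2\le2m\sum_k\frac{\kappa_k^4}{v_k}.\tag{7}$$

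The choice $u=0$ gives $\kappa_k\le g_kt$ for any spectrum. Now let each bath have $K$ levels with spacing $\Delta\epsilon=W/(K-1)$ in a fixed band of width $W$. Set $t_H=2\pi/\Delta\epsilon$ and $g_k^2=\Gamma(\epsilon_k)/t_H$. We call the coupling *smooth* if $\sqrt\Gamma$, extended by zero outside the band, is Lipschitz. Then

$$\kappa_k^2\le C\,\frac t{t_H}\quad\text{(smooth coupling)},\qquad\kappa_k^2\le C\,\frac t{t_H}\ln(2+\Gamma t)\quad\text{(constant }\Gamma\text{, as in Ref. [3])}.\tag{8}$$

A matching lower bound follows from particle transport alone.

**Theorem 4.** *Divide bath $\alpha$ into consecutive blocks of $m$ levels, the last possibly shorter. Let $\Delta N_\alpha$ be the change of its mean particle number, and let $\|g\|^2=\sum_{k\in\alpha}g_k^2$. Then*

$$D_{\mathcal B}\ge\frac{2}{\lceil K/m\rceil}\Big[\,|\Delta N_\alpha|-(m-1)\|g\|\,\Delta\epsilon\,t^2\Big]_+^2.\tag{9}$$

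*Example: current through an interacting level.* — Consider any system, such as an Anderson impurity, that is smoothly coupled and carries a mean current, $|\Delta N_\alpha|\ge j_0t$. For consecutive blocks of size $m\le\min\{K,\;j_0t_H/(4\pi\|g\|t)\}$, Eqs. (7)–(9) give

$$\frac{j_0^2}{4}\,\frac{m\,t^2}{K}\le D_{\mathcal B}\le C\,\frac{m\,t^2}{K}.\tag{10}$$

The upper bound holds for all partitions and all $m$. For constant $\Gamma$ it acquires a factor $\ln^2(2+\Gamma t)$.

When $\sigma$ is proportional to $t$, the accessible fraction $D_{\mathcal B}/\sigma$ is therefore of order $mt/t_H$. No partition into blocks with $m\ll t_H/t$ reveals a finite fraction, whereas consecutive blocks with $m$ of order $t_H/t$ do. The correlations that store the entropy production thus have depth of order $t_H/t$, which diverges in the thermodynamic limit. They are hidden by the superselection rule, as in Ref. [14].

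For $m=1$, the discord carries the fraction $1-O(1/t)-O(t/t_H)$ of $\sigma$. At fixed time, $D_{\rm env}$ is of exact order $1/K$ and $I_{\rm cl}=O(K^{-2})$. These are the rates suggested for quadratic models in Ref. [4].

*Final remarks.* — Three limitations should be noted. The constant in Eq. (10) contains $1/v_k$ and grows exponentially with $\beta W$. The bound therefore says nothing about the decay $K^{-0.38}$ fitted in Ref. [3] for $\beta W=60$, except that it cannot be asymptotic. Next, our example for the optimality of the logarithmic window uses a moving contact, and we do not know whether a fixed contact always allows longer times. Finally, bosonic baths are not covered. There, resonant driving can make $D_{\rm env}$ significant [15], and single-mode measurements reveal more [4].

## References

1. M. Esposito, K. Lindenberg, and C. Van den Broeck, New J. Phys. **12**, 013013 (2010).
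2. D. Reeb and M. M. Wolf, New J. Phys. **16**, 103011 (2014).
3. K. Ptaszyński and M. Esposito, Phys. Rev. Lett. **123**, 200603 (2019); arXiv:1905.03804.
4. K. Ptaszyński and M. Esposito, PRX Quantum **4**, 020353 (2023); arXiv:2303.12749.
5. A. Usui, K. Ptaszyński, M. Esposito, and P. Strasberg, arXiv:2309.11812.
6. L. Diósi, T. Feldmann, and R. Kosloff, arXiv:quant-ph/0505219.
7. I. Csiszár, F. Hiai, and D. Petz, J. Math. Phys. **48**, 092102 (2007).
8. L. Diósi, arXiv:0711.2822.
9. A. Anshu, V. K. Devabathini, and R. Jain, Phys. Rev. Lett. **119**, 120506 (2017).
10. T. Farrelly, F. G. S. L. Brandão, and M. Cramer, Phys. Rev. Lett. **118**, 140601 (2017).
11. J. P. Santos, L. C. Céleri, G. T. Landi, and M. Paternostro, npj Quantum Inf. **5**, 23 (2019); G. Francica, J. Goold, and F. Plastina, Phys. Rev. E **99**, 042105 (2019).
12. A. Polkovnikov, Ann. Phys. (N.Y.) **326**, 486 (2011).
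13. L. Dabelow, C. Eidecker-Dunkel, and P. Reimann, arXiv:2603.23058.
14. F. Verstraete and J. I. Cirac, Phys. Rev. Lett. **91**, 010404 (2003).
15. A. Colla and H.-P. Breuer, Phys. Rev. A **104**, 052408 (2021).
16. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for fermions, B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).
17. M. Nussbaum and A. Szkoła, Ann. Stat. **37**, 1040 (2009).
18. R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).
19. D. Petz, Rep. Math. Phys. **23**, 57 (1986).
20. H. Araki and W. Wyss, Helv. Phys. Acta **37**, 136 (1964).
21. M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. **54**, 122203 (2013).

# Supplemental Material

The sections below give:

- the derivation of Eq. (4) [Sec. A];
- the proof of Proposition 2 [Sec. B];
- the derivation of Eq. (7) and the bound on $I_{\rm cl}$ [Sec. C];
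- the derivation of Eq. (8) [Sec. D];
- the derivation of Eq. (9) [Sec. E].

We work in the interaction picture with respect to $H_E$, which changes none of the quantities to be bounded. The propagator up to time $t$ is denoted $U$. We use the inner product

$$(X,Y)={\rm Tr}\big[\rho_{\rm eq}^{1/2}X^\dagger\rho_{\rm eq}^{1/2}Y\big].$$

## A. Derivation of Eq. (4)

The idea of averaging a likelihood-ratio operator comes from Refs. [7,8]. Two additions make it work in general. A frequency filter keeps this operator bounded at any temperature, and a commutation argument replaces clustering.

It suffices to treat large $N$. For bounded $N$ the left side of Eq. (4) is at most $\sigma\le Ct+\ln d_S$.

**Step 1: two locality estimates.** Put $U(z)=e^{iGz}Ue^{-iGz}$. Since $[G,H_E]=0$, this is the propagator generated by

$$H_S(s)+e^{i(zG+sH_E)}V(s)e^{-i(zG+sH_E)}.$$

In a nested commutator of $G$ with $V(s)$, the $j$th commutator involves at most $C(n_0+j)$ terms of $G$. Hence $\|{\rm ad}_G^nV(s)\|\le C^nn!\,V_0$. There is thus an $a\in(0,\frac12]$ such that $\|e^{yG}V(s)e^{-yG}\|\le2V_0$ for $|y|\le a$. Grönwall's inequality gives

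$$\|U(z)\|\le e^{2V_0t}\qquad\text{for }|{\rm Im}\,z|\le a.\tag{S1}$$

Next we use the Lieb–Robinson bound [16]. Let $H'$ be a sum of even terms of fixed range with norms at most $j$, and let $X$ be even, Hermitian and supported on at most $n_0$ sites and the system. Then $e^{iH'}Xe^{-iH'}$ lies within $C\|X\|e^{Cj-r/\xi_0}$ of an even Hermitian operator supported within distance $r$ of the support of $X$.

Let $\mathbb E_R$ be the trace-preserving conditional expectation onto the system and the cube of radius $R$ around the origin. Apply the bound with $H'=yG+sH_E$ and $r=R-r_0(1+s)$, and use Duhamel's formula. For real $y$ this gives

$$\|U(y)-\mathbb E_RU(y)\|\le Ce^{C_2(t+|y|)-R/\xi_0},$$

where we may take $C_2\ge1$. The left side is also at most 2, so we may raise the exponential to the power $1/C_2$. With $\xi=C_2\xi_0$,

$$\|U(y)-\mathbb E_RU(y)\|\le Ce^{|y|}\zeta,\qquad\zeta=e^{t-R/\xi}.\tag{S2}$$

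**Step 2: the filter.** For $\lambda\ge1$ let $F(z)=\sin(\lambda z)/\sinh(\pi z)$, which is analytic for $|{\rm Im}\,z|<1$. Define

$$U_\lambda=\int F(y)U(y)\,dy,\qquad\tilde U=e^{G/2}U_\lambda e^{-G/2}=\int F(y+\tfrac i2)\,U(y)\,dy.$$

The last equality is a contour shift. Since $|F(y+\frac i2)|\le\cosh(\lambda/2)/\cosh\pi y$, we have $\|\tilde U\|\le e^{\lambda/2}$.

To compare $U_\lambda$ with $U$, move the contour to ${\rm Im}\,z=-a$ and split the sine into exponentials. Then move the $e^{i\lambda z}$ part up to ${\rm Im}\,z=a$. The pole at $z=0$ contributes exactly $U$, and Eq. (S1) bounds the two remaining integrals:

$$\|U_\lambda-U\|\le\eta:=Ce^{2V_0t-a\lambda}.\tag{S3}$$

Our parameters will ensure $\eta\le1$. Define

$$\rho_\lambda={\rm Tr}_S\big[U_\lambda(\rho_S\otimes\rho_{\rm eq})U_\lambda^\dagger\big]=\rho_{\rm eq}^{1/2}Y\rho_{\rm eq}^{1/2},\qquad Y={\rm Tr}_S\big[\tilde U\rho_S\tilde U^\dagger\big]\ge0.$$

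Then $\|Y\|\le d_Se^\lambda$ and $\|\rho_\lambda-\rho_E\|_1\le3\eta$. In particular $\nu={\rm Tr}[\rho_{\rm eq}Y]$ satisfies $|\nu-1|\le3\eta$.

**Step 3: the averaged likelihood ratio is close to one.** Write $Y_x=T_xYT_x^\dagger$ and $\bar Y=\mathcal TY$. The map $\mathcal T$ is an orthogonal projection for our inner product. Therefore

$$(\bar Y,\bar Y)=(Y,\bar Y)={\rm Tr}[\rho_\lambda\bar Y]=\frac1N\sum_x\big\langle U_\lambda^\dagger Y_xU_\lambda\big\rangle_0,\tag{S4}$$

where $\langle\cdot\rangle_0$ is the initial expectation value.

Let $U'=\mathbb E_RU_\lambda$, and let $Y'\ge0$ be built like $Y$, but from $\mathbb E_R\tilde U$. Both kernels in Step 2 decay as $e^{-\pi|y|}$, so Eq. (S2) gives

$$\|U_\lambda-U'\|\le C\lambda\zeta,\qquad\|Y-Y'\|\le Ce^\lambda\zeta.$$

Moreover $\|U'\|\le1+\eta$. For all but $(4R+1)^d$ values of $x$, the even operators $Y'_x$ and $U'$ have disjoint supports and commute. For these $x$,

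$$U'^\dagger Y'_xU'=Y_x'^{1/2}\,U'^\dagger U'\,Y_x'^{1/2}\le(1+\eta)^2\,Y'_x.$$

Bounding the remaining terms of Eq. (S4) by their norms gives

$$(\bar Y,\bar Y)\le(1+\eta)^2\nu+Ce^\lambda\big[(4R+1)^d/N+\lambda\zeta\big].$$

Hölder's inequality gives $\|\rho_{\rm eq}^{1/2}X\rho_{\rm eq}^{1/2}\|_1^2\le(X,X)$. Taking $X=\bar Y-1$,

$$\|\mathcal T\rho_\lambda-\rho_{\rm eq}\|_1^2\le(\bar Y,\bar Y)-2\nu+1\le15\eta+Ce^\lambda\big[(4R+1)^d/N+\lambda\zeta\big].$$

Choose $\lambda=\frac12\ln N$, $R=\lceil2\xi\ln N\rceil$ and $c=\min\{1,a/(8V_0)\}$. For $t\le c\ln N$ we have $\eta\le CN^{-a/4}$ and $\zeta\le1/N$. Hence

$$\|\mathcal T\rho_E-\rho_{\rm eq}\|_1\le CN^{-a/8}.\tag{S5}$$

**Step 4: from trace distance to relative entropy.** Let $(r_i,|i\rangle)$ and $(q_j,|j\rangle)$ be the eigensystems of $\bar\rho=\mathcal T\rho_E$ and of $\rho_{\rm eq}$. Following Ref. [17], let $\ell=r_i/q_j$ be a random variable with weights $q_j|\langle i|j\rangle|^2$. Then

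$$D(\bar\rho\|\rho_{\rm eq})={\rm E}[\ell\ln\ell-\ell+1],\qquad{\rm E}\,\ell^p={\rm Tr}\big[\bar\rho^{\,p}\rho_{\rm eq}^{1-p}\big].$$

The Powers–Størmer inequality $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$ [18], together with Cauchy–Schwarz and Eq. (S5), gives

$${\rm E}|\ell-1|\le2\big[{\rm E}(\sqrt\ell-1)^2\big]^{1/2}\le CN^{-a/16}.$$

For $1<p\le2$, the quantity ${\rm Tr}[\rho^p\rho'^{\,1-p}]$ does not increase under channels [19]. Apply this to the channel $\mathcal T\circ{\rm Tr}_S$, with $\rho'=(1/d_S)\otimes\rho_{\rm eq}$ and $p=1+2a$:

$${\rm E}\,\ell^{1+2a}\le d_S^{2a}\,{\rm Tr}\big[U(-ia)\,(\rho_S^{1+2a}\otimes\rho_{\rm eq})\,U(-ia)^\dagger\big]\le d_Se^{4V_0t}\le d_SN^{a/2}.$$

Finally, $\ell\ln\ell-\ell+1$ is at most $|\ell-1|\ln N$ for $\ell\le N$, and at most $\ell^{1+2a}N^{-a}/a$ for $\ell>N$. Therefore

$$D(\bar\rho\|\rho_{\rm eq})\le CN^{-a/16}\ln N+CN^{-a/2}.$$

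This proves Eq. (4) with $\gamma=a/17$. ∎

## B. Proof of Proposition 2

Let $\Lambda$ be a finite region containing every term of $G$ that overlaps the support of $\Xi$. Let the system be a copy of $\Lambda$, with modes $d_x$ and $H_S=0$. Prepare it in one of the two states $\omega_\pm\propto1\pm\Xi$.

For one unit of time, let $V$ cancel all terms of $H_E$ that touch $\Lambda$, and add $\frac{i\pi}2\sum_{x\in\Lambda}(d_x^\dagger c_x-c_x^\dagger d_x)$. This swaps the system with $\Lambda$, up to a sign that does not affect even states. The environment ends in $\omega_\pm\otimes\rho'$. Neither the outside state $\rho'$ nor the final system state depends on the choice of $\pm$.

The states $\omega_\pm$ have the same spectrum, so $S_E$ and $I_{SE}$ agree in the two processes. A Majorana monomial has different expectations in them only if its factor inside $\Lambda$ is $\Xi$. No quadratic monomial has this property. Hence all single-mode states agree, and so do $D_{\rm env}$ and $I_{\rm env}$.

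By the choice of $\Lambda$, the only monomial of $G$ with this property is $\Xi$ itself, whose expectation is $\pm1$. Thus $D(\rho_E\|\rho_{\rm eq})=\langle G\rangle-S_E+\ln Z$ differs by $2|h|$. ∎

## C. Derivation of Eq. (7)

Write $c(u)=\sum_l\bar u_lc_l$. For $a$ linear in the bath operators, let $\delta_aX$ be $[a,X]$ for even $X$ and $\{a,X\}$ for odd $X$. These maps are graded derivations. They anticommute with each other, because $\{a,a'\}$ is a scalar.

**Step 1: nested commutators.** We claim that, for $a_i\in\{c_{k_i},c_{k_i}^\dagger\}$,

$$\|\delta_{a_1}\cdots\delta_{a_r}U\|\le\prod_i\kappa_{k_i}.\tag{S6}$$

Split $c_k=c(u)+c(w)$, where $u$ is the minimizer in Eq. (6) and $w_l=\delta_{lk}-u_l$. Expand the product and reorder so that the $w$-derivations act first. Each $u$-derivation then increases the norm by at most a factor $2\|u\|$.

Let $H(s)$ generate $U$. A $w$-derivation $\delta_j$ maps $H(s)$ to a multiple of $A_\alpha(s)$ or $A_\alpha^\dagger(s)$, of norm at most

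$$m_j(s)=\Big|\sum_lw_lg_le^{-i\epsilon_ls}\Big|.$$

A second derivation annihilates this operator. For a nonempty set $I$ of $w$-derivations, $U_I=(\prod_{j\in I}\delta_j)U$ therefore obeys

$$\dot U_I=-iHU_I-i\sum_{j\in I}\pm(\delta_jH)\,U_{I\setminus j},\qquad U_I(0)=0.$$

Hence $\|U_I(t)\|\le\sum_{j\in I}\int_0^tm_j\|U_{I\setminus j}\|\,ds$. Induction on $|I|$ gives $\|U_I(t)\|\le\prod_{j\in I}\int_0^tm_j\,ds$. Summing over the $2^r$ terms of the expansion proves Eq. (S6).

**Step 2: correlation functions of all orders.** Consider monomials $O=\prod_kO_k$ with $O_k\in\{1,\,c_k,\,c_k^\dagger,\,n_k-f_k\}$. Assign these four factors the degrees $e_k=0,1,1,2$. We claim that

$$|{\rm Tr}[\rho_EO]|\le\prod_k\kappa_k^{e_k}.\tag{S7}$$

By convexity we may take $\rho_S$ pure, with definite parity. In the Araki–Wyss representation [20], $c_k=b_k+\tilde b_k^\dagger$. Here $b_k$ and $\tilde b_k$ are independent fermions normalized by $\{b_k,b_k^\dagger\}=1-f_k$ and $\{\tilde b_k,\tilde b_k^\dagger\}=f_k$. The initial state is a vector $\Omega$ annihilated by all of them, and

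$$n_k-f_k=b_k^\dagger b_k-\tilde b_k^\dagger\tilde b_k+b_k^\dagger\tilde b_k^\dagger+\tilde b_kb_k.$$

Every term of $O$ is thus normal ordered, up to a sign. Its expectation is an inner product of two vectors, each obtained by applying annihilators to $U\Omega$.

For any $X$ in the algebra of the system and the $c_k$, we have $b_kX\Omega=(\delta_{b_k}X)\Omega$, and likewise for $\tilde b_k$. On this algebra

$$\delta_{b_k}=(1-f_k)\,\delta_{c_k},\qquad\delta_{\tilde b_k}=f_k\,\delta_{c_k^\dagger},$$

as one checks on generators. By Eq. (S6), each $b_k$ or $b_k^\dagger$ contributes at most $(1-f_k)\kappa_k$, and each $\tilde b_k$ or $\tilde b_k^\dagger$ at most $f_k\kappa_k$. These weights sum to $\kappa_k$ for $c_k$ or $c_k^\dagger$, and to $\kappa_k^2$ for $n_k-f_k$. This proves Eq. (S7).

**Step 3: summation.** The monomials form an orthogonal basis, with $(O,O)=\prod_kv_k^{e_k/2}$. The map $\mathcal P_{\mathcal B}$ keeps exactly those with even degree in every block.

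The relative entropy is at most the sandwiched Rényi divergence of order two [21]. That is, $D_{\mathcal B}\le\ln(Y,Y)$ with $Y=\rho_{\rm eq}^{-1/2}(\mathcal P_{\mathcal B}\rho_E)\rho_{\rm eq}^{-1/2}$. Put $x_k=\kappa_k^2/\sqrt{v_k}$. Parseval's identity and Eq. (S7) give

$$(Y,Y)=\sum_{O\ {\rm kept}}\frac{|{\rm Tr}[\rho_EO]|^2}{(O,O)}\le\prod_B\Big[\prod_{k\in B}(1+x_k)^2\Big]_{\rm even}\le\prod_B\cosh\Big(2\sum_{k\in B}x_k\Big).$$

Here "even" selects the terms of even total degree in the $x_k$. Using $\ln\cosh y\le y^2/2$, and then Cauchy–Schwarz, we obtain Eq. (7). ∎

**The classical correlation.** Let $f_k'={\rm Tr}[\rho_En_k]$. By Eq. (S7), $|f_k'-f_k|\le\kappa_k^2$. At fixed $t$ and large $K$ we have $\kappa_k^2\le v_k/2$, so that $f_k'(1-f_k')\ge v_k/2$.

Equation (S7) also bounds $|\langle\prod_{k\in I}(n_k-f_k')\rangle|$ by $\prod_{k\in I}2\kappa_k^2$. This moment vanishes when $|I|=1$. Now bound the relative entropy by the $\chi^2$ divergence, and apply Parseval's identity for the product of the actual marginals. With $X=8\sum_k\kappa_k^4/v_k=O(1/K)$, this gives

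$$I_{\rm cl}\le e^X-1-X=O(K^{-2}).$$

## D. Derivation of Eq. (8)

Let $\tau=t/t_H$. The choice $u_l=\delta_{lk}$ gives $\kappa_k\le2$, so we may assume $\theta=\Delta\epsilon\,t=2\pi\tau<1$.

**Smooth coupling.** Let $\sqrt\Gamma$ have maximum $q_0$ and Lipschitz constant $q_1$, and set $g_l=0$ outside the band. Expand the indicator function of $[0,t]$ on the period $[0,t_H]$ as $\sum_j\phi_je^{-ij\Delta\epsilon s}$. Then $\sum_j|\phi_j|^2=\tau$ and $|\phi_j|\le1/(\pi|j|)$.

Take $u_l=\phi_{l-k}$ inside the band, so that $\|u\|^2\le\tau$. For almost every $s\in[0,t]$, the integrand of Eq. (6) equals

$$\Big|\sum_j\phi_j\,(g_k-g_{k+j})\,e^{-ij\Delta\epsilon s}\Big|.$$

By Cauchy–Schwarz and Parseval, the square of the integral is at most

$$t\sum_{j\ne0}\frac{\min(q_0,\,q_1|j|\Delta\epsilon)^2}{\pi^2j^2}\le\frac{4q_0q_1\,\Delta\epsilon\,t}{\pi^2}\le4q_0q_1\tau.$$

Hence $\kappa_k\le2(1+\sqrt{q_0q_1})\sqrt\tau$.

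**Constant coupling.** Here $g^2=\Gamma/t_H$. If $\Gamma t\le1$, then $\kappa_k^2\le g^2t^2\le\tau$. Otherwise put $\lambda=\ln(2+\Gamma t)$ and

$$h(z)=\frac{\theta}{1-(1-\theta)z},\qquad w(z)=e^{-\lambda h(z)}=\sum_{j\ge0}w_jz^j.$$

On the unit circle ${\rm Re}\,h\ge0$, and ${\rm Re}\,h\ge\frac12$ where $|\arg z|\le\theta$. Since $|w|\le1$ and $w_0=e^{-\lambda\theta}$, Parseval's identity gives

$$\sum_j|w_j-\delta_{j0}|^2\le2\lambda\theta,\qquad\sum_jj^2|w_j|^2\le\lambda^2\theta^2\sum_jj^2(1-\theta)^{2j}\le\frac{\lambda^2}{\theta}.$$

At least $(K-1)/2$ levels lie on one side of $k$, say above it. Set $\delta_{lk}-u_l=w_{l-k}$ for $l\ge k$ in the band, and $u_l=0$ for $l<k$. Then $\|u\|^2\le4\pi\lambda\tau$.

The full series $w$ contributes at most $gte^{-\lambda/2}\le\sqrt\tau$ to the integral in Eq. (6). The omitted coefficients have $j>W/(2\Delta\epsilon)$. The square of their contribution is therefore at most

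$$g^2\,t\,t_H\,\frac{\lambda^2}{\theta}\Big(\frac{2\Delta\epsilon}{W}\Big)^2=\frac{8\pi\Gamma\lambda^2\tau}{W^2t}\le8\pi\ln3\,\Big(\frac\Gamma W\Big)^2\lambda\tau.$$

Together these estimates give $\kappa_k^2\le C\lambda\tau$. ∎

## E. Derivation of Eq. (9)

At time $s$ the system couples to bath $\alpha$ through $c(g_s)$, where $(g_s)_k=g_ke^{i\epsilon_ks}$. In each block choose a unit vector $\varphi_B$ along $(g_k)_{k\in B}$, or any unit vector if these couplings vanish. Let $\Pi$ project onto the span of the $\varphi_B$. Energies within a block differ by at most $(m-1)\Delta\epsilon$, so

$$\|(1-\Pi)g_s\|\le(m-1)\,\Delta\epsilon\,s\,\|g\|.$$

Put $\hat n_B=c(\varphi_B)^\dagger c(\varphi_B)$ and $\hat N_\perp=\hat N_\alpha-\sum_B\hat n_B$. Since $[c(g_s),\hat N_\perp]=c((1-\Pi)g_s)$, we have

$$\Big|\frac{d}{ds}\langle\hat N_\perp\rangle\Big|\le2\|(1-\Pi)g_s\|.$$

Integrating over time gives

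$$\Big|\sum_B\Delta\langle\hat n_B\rangle\Big|\ge|\Delta N_\alpha|-(m-1)\|g\|\,\Delta\epsilon\,t^2.$$

Subadditivity and Pinsker's inequality for the measurement of $\hat n_B$ give

$$D_{\mathcal B}\ge\sum_BD(\rho_B\|\rho_B^{\rm eq})\ge2\sum_B\big(\Delta\langle\hat n_B\rangle\big)^2.$$

Cauchy–Schwarz over the $\lceil K/m\rceil$ blocks yields Eq. (9). ∎
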